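\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\reg}{\mathrm{reg}_{\mathrm{even}}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{\bf\Large Optimal packings of colorful Hamilton cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph $G$ has at most $\reg(G)/2$ edge-disjoint Hamilton cycles, where $\reg(G)$ is the largest even degree of a regular spanning subgraph. We show that every properly edge-colored graph $G$ on $n$ vertices with minimum degree $\delta\ge(1/2+\alpha)n$, where $\alpha>0$ is fixed and $n$ is large, has exactly this many edge-disjoint Hamilton cycles, each using at least $\delta-o(n)$ colors. This proves a conjecture of Cheng--Huang--Liu--Wang--Yan, who asked for $n/8$ such cycles. The main step is a decomposition theorem: for every proper coloring of a dense even-regular robust expander, we determine up to $o(n)$ how many colors can be guaranteed on all cycles of a Hamilton decomposition.
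\end{abstract}

\section{Introduction}
Let $G$ be a graph with minimum degree $\delta(G)$. An \textbf{$r$-factor} of $G$ is an $r$-regular spanning subgraph, and we write
\[
\reg(G):=\max\{r\colon r\text{ is even and $G$ has an $r$-factor}\}.
\]
A union of $k$ edge-disjoint Hamilton cycles is a $2k$-factor, so $G$ has at most $\reg(G)/2$ such cycles. A \textbf{Hamilton decomposition} is a partition of the edge set into Hamilton cycles. An edge-coloring is \textbf{proper} if every color class is a matching, and a set of edges is \textbf{rainbow} if its colors are distinct.

Nash-Williams~\cite{NW} proved that an $n$-vertex graph $G$ with $\delta:=\delta(G)\ge n/2$ has linearly many edge-disjoint Hamilton cycles. Christofides--K\"uhn--Osthus~\cite{CKO} obtained $n/8$ cycles when $\delta\ge(1/2+\alpha)n$ and $n$ is large. They also showed that, for $\delta>n/2$,
\begin{align}\label{equ:reg}
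\reg(G)\ge\frac{\delta+\sqrt{n(2\delta-n)}}{2}-O(1),
\end{align}
which is tight up to the additive constant. The exact number of cycles guaranteed by $n$ and $\delta$ was determined for large $n$ in~\cite{KLO,KO14,CKLOT}. K\"uhn--Lapinskas--Osthus~\cite{KLO} conjectured that each individual graph with $\delta\ge n/2$ attains the bound $\reg(G)/2$. This was proved for $\delta\ge(2-\sqrt2+\alpha)n$ by K\"uhn--Osthus~\cite{KO14}, and approximately for $\delta\ge(1/2+\alpha)n$ by Ferber--Krivelevich--Sudakov~\cite{FKS}.

In the colored setting, Andersen~\cite{And} showed that every properly colored $K_n$ has a Hamilton cycle with $n-O(\sqrt n)$ colors. Approximate decompositions of properly colored complete graphs into long rainbow cycles were found by Kim--K\"uhn--Kupavskii--Osthus~\cite{KKKO} and Montgomery--Pokrovskiy--Sudakov~\cite{MPS}. Recently, Cheng--Huang--Liu--Wang--Yan~\cite{CHLWY} showed that, for fixed $c>1/2$, every properly colored graph with minimum degree at least $cn$ has a Hamilton cycle with $cn-o(n)$ colors. They proposed the following colored counterpart of the theorem of Christofides--K\"uhn--Osthus. As in that theorem, we require the cycles to be edge-disjoint.

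\begin{conjecture}[\cite{CHLWY}]\label{CONJ}
Fix $c>1/2$. Every properly colored $n$-vertex graph $G$ with $\delta(G)\ge cn$ has $n/8$ edge-disjoint Hamilton cycles with at least $cn-o(n)$ colors each.
\end{conjecture}

We prove this conjecture with the largest possible number of cycles for every $G$.

\subsection{Regular graphs}
Let $\ell\ge3$ be odd and $\gamma>0$. An $n$-vertex graph is \textbf{$(\ell,\gamma)$-linked} if for all vertices $x,y$, not necessarily distinct, there are at least $\gamma n^{\ell-1}$ walks of length $\ell$ from $x$ to $y$. For dense regular graphs this is a convenient form of robust expansion (see Section~\ref{SEC:remark}).

Given a coloring $\chi$ of a $2k$-regular graph $H$, let $e_i(H)$ be the number of edges of color $i$, and put
\[
\Phi(H,\chi):=\sum_i\min\left\{1,\frac{e_i(H)}{k}\right\}.
\]
Color $i$ meets at most $\min\{k,e_i(H)\}$ cycles of a Hamilton decomposition. Hence some cycle of the decomposition has at most $\Phi(H,\chi)$ colors. Our first result shows that this bound is asymptotically attained for every proper coloring.

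\begin{theorem}\label{THM:decomposition}
Fix an odd integer $\ell\ge3$ and reals $\gamma,\eps>0$, and let $n$ be sufficiently large. Let $H$ be an $(\ell,\gamma)$-linked $2k$-regular graph on $n$ vertices with a proper coloring $\chi$. Then $H$ has a Hamilton decomposition in which every cycle has at least $\Phi(H,\chi)-\eps n$ colors.
\end{theorem}

Both $k$ and $e_i(H)$ are at most $n/2$, so $\Phi(H,\chi)\ge\sum_i2e_i(H)/n=2k$. Moreover, a graph with minimum degree at least $(1/2+\alpha)n$ is $(3,\alpha)$-linked. This gives the following.

\begin{corollary}\label{CORO:regular}
Fix $\alpha>0$ and let $d\ge(1/2+\alpha)n$ be even, with $n$ large. Every properly colored $d$-regular graph on $n$ vertices decomposes into Hamilton cycles with at least $d-o(n)$ colors each. In particular, for large odd $n$, every properly colored $K_n$ decomposes into Hamilton cycles with $n-o(n)$ colors each.
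\end{corollary}

We prove Theorem~\ref{THM:decomposition} in Section~\ref{SEC:decomposition}.

\subsection{Graphs with large minimum degree}
An arbitrary largest even-regular factor of $G$ is not a suitable input for Theorem~\ref{THM:decomposition}. It need not be linked, and its degree can be close to $\delta(G)/2$, in which case the bound $\Phi\ge2k$ gives only about half of the colors we want. We show that some factor of the same degree overcomes both difficulties.

\begin{theorem}\label{THM:main}
Fix $\alpha,\eps>0$ and let $n$ be sufficiently large. Every properly colored $n$-vertex graph $G$ with $\delta(G)\ge(1/2+\alpha)n$ contains $\reg(G)/2$ edge-disjoint Hamilton cycles, each with at least $\delta(G)-\eps n$ colors.
\end{theorem}

Together with~\eqref{equ:reg}, this settles the conjecture.

\begin{corollary}
Fix $c>1/2$. Every properly colored $n$-vertex graph with minimum degree at least $cn$ contains
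\[
\frac{c+\sqrt{2c-1}}{4}\,n-O(1)
\]
edge-disjoint Hamilton cycles with at least $cn-o(n)$ colors each. In particular, Conjecture~\ref{CONJ} holds.
\end{corollary}

\noindent\textbf{Remarks.}
\begin{itemize}
\item The number of cycles in Theorem~\ref{THM:main} is optimal for every $G$. The number of colors is optimal up to the error term, since $G$ may be a union of $\delta(G)$ monochromatic perfect matchings.
\item We use the Hamilton decomposition theorem of K\"uhn--Osthus~\cite{KO13}. It gives no control over colors, so we apply it only on small vertex sets, where it affects a small part of each cycle. Confining a leftover to small sets is an idea familiar from iterative absorption (see e.g.~\cite{BKLO}). The nibble was used for rainbow packings in~\cite{KKKO,MPS}, and optimized edge weightings of Dirac graphs were used by Cuckler--Kahn~\cite{CK}.
\end{itemize}

Theorem~\ref{THM:main} is deduced from Theorem~\ref{THM:decomposition} in Section~\ref{SEC:main}.

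\section{Proof of Theorem~\ref{THM:decomposition}}\label{SEC:decomposition}
We begin with some notation and tools. Digraphs have no loops or parallel arcs, but may have cycles of length two. For a digraph $D$ on an $n$-set $V$, let $B(D)$ be the bipartite graph on two copies $V^+,V^-$ of $V$ with an edge $x^+y^-$ for each arc $xy$. We identify these edges with the arcs, and write $U^\pm:=U^+\cup U^-$ for $U\subseteq V$. The \textbf{degrees} of $D$ are those of $B(D)$, that is, its indegrees and outdegrees.

We call $D$ \textbf{$(\ell,\gamma)$-linked} if any two vertices on opposite sides of $B(D)$ are joined by at least $\gamma n^{\ell-1}$ walks of length $\ell$. All degrees are then at least $\gamma n$. This agrees with the definition for graphs when each edge is replaced by two opposite arcs. We will use two simple counts in $B(D)$.
\begin{enumerate}[label=(W\arabic*)]
\item\label{W1} An edge lies on at most $\ell n^{\ell-1}$ walks of length $\ell$ from $V^+$ to $V^-$.
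\item\label{W2} At most $\ell\Delta n^{\ell-2}$ walks of length $\ell$ with given ends use an edge of a given subgraph of maximum degree $\Delta$.
\end{enumerate}

We write $a\ll b$ if $a$ is sufficiently small in terms of $b$ and the constants chosen earlier. Every concentration statement below follows from Chernoff's inequality or the bounded differences inequality~\cite{McD}. The failure probabilities are $\exp(-n^{\Omega(1)})$, so polynomially many such statements hold simultaneously with high probability.

For counts of $x$--$y$ walks of length $\ell$, we first discard the $O(n^{\ell-2})$ walks whose internal vertices do not come from distinct elements of $V\setminus\{x,y\}$. A random choice at such an element, or at an edge meeting $x$ or $y$, affects $O(n^{\ell-2})$ walks. A choice at any other edge affects $O(n^{\ell-3})$ walks. The squares of these effects sum to $O(n^{2\ell-3})$, so the count is within $o(n^{\ell-1})$ of its mean.

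The first tool is the Pippenger--Spencer theorem, in its maximum degree form.

\begin{theorem}[\cite{PS}, see also~\cite{Kahn}]\label{THM:PS}
As $\Delta\to\infty$, the edges of a $3$-uniform hypergraph with maximum degree at most $\Delta$ and maximum codegree $o(\Delta)$ can be partitioned into at most $(1+o(1))\Delta$ matchings.
\end{theorem}

An $N$-vertex digraph is a \textbf{robust $(\nu,\tau)$-outexpander} if for every vertex set $S$ with $\tau N\le|S|\le(1-\tau)N$, at least $|S|+\nu N$ vertices have at least $\nu N$ inneighbors in $S$.

\begin{theorem}[K\"uhn--Osthus--Treglown~\cite{KOT}, K\"uhn--Osthus~\cite{KO13}]\label{THM:KO}
For every $\gamma>0$ there is $\tau>0$ such that the following holds for each $0<\nu\le\tau$ and all sufficiently large $N$. Every robust $(\nu,\tau)$-outexpander on $N$ vertices with all degrees at least $\gamma N$ has a directed Hamilton cycle. If it is regular, then it decomposes into directed Hamilton cycles.
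\end{theorem}

\begin{lemma}\label{LEMMA:Hamilton}
For every odd $\ell\ge3$ and $\gamma\in(0,1)$ there is $\nu>0$ such that the following holds for large $N$. If $Q$ is an $(\ell,\gamma)$-linked digraph on $N$ vertices whose degrees differ by at most $\nu N$, then $Q$ has a directed Hamilton cycle. If $Q$ is regular, then it decomposes into directed Hamilton cycles.
\end{lemma}
\begin{proof}
Take $\tau<1$ from Theorem~\ref{THM:KO} and put $\nu:=\gamma\tau^2/(10\ell)$. It suffices to show that $Q$ is a robust $(\nu,\tau)$-outexpander. Let its degrees lie in $[d,d+\nu N]$. Let $S\subseteq V^+$ satisfy $\tau N\le|S|\le(1-\tau)N$, and let $S'\subseteq V^-$ consist of the vertices with at least $\nu N$ neighbors in $S$. Suppose that $|S'|<|S|+\nu N$. Then $e(S,V^-\setminus S')\le\nu N^2$, and
\[
e(V^+\setminus S,S')\le(d+\nu N)|S'|-\left(d|S|-\nu N^2\right)\le3\nu N^2.
\]
There are at least $\gamma\tau^2N^{\ell+1}/2$ walks of length $\ell$ from $S$ to $V^-\setminus S'$, and each uses one of the at most $4\nu N^2$ edges leaving $S\cup S'$. By~\ref{W1}, $\gamma\tau^2/2\le4\ell\nu$, which is false.
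\end{proof}

\begin{lemma}\label{LEMMA:perturb}
Let $D$ be an $(\ell,\gamma)$-linked digraph on $n$ vertices. Let $D'$ be a digraph on the same vertices, with all degrees at least $\gamma n$, that contains all but at most $\gamma^3n^2/(2\ell)$ arcs of $D$. Then $D'$ is $(\ell+2,\gamma^3/2)$-linked.
\end{lemma}
\begin{proof}
The neighborhoods of $x^+$ and $y^-$ in $B(D')$ are joined by at least $\gamma^3n^{\ell+1}$ walks of length $\ell$ in $B(D)$. By~\ref{W1}, at least $\gamma^3n^{\ell+1}/2$ of them lie in $B(D')$.
\end{proof}

\begin{lemma}\label{LEMMA:acyclic}
An acyclic digraph on $n$ vertices with $\sum_v|d^+(v)-d^-(v)|\le M$ has at most $2n\sqrt M$ arcs.
\end{lemma}
\begin{proof}
Number the vertices so that all arcs go forward, and let the length of an arc $ij$ be $j-i$. At most $M$ arcs leave each initial segment, so the lengths sum to at most $nM$. Thus at most $n\sqrt M$ arcs are longer than $\sqrt M$. There are also at most $n\sqrt M$ other arcs.
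\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:decomposition}]
We denote the given linkedness parameters of $H$ by $\ell_0,\gamma_0$. Put $V:=V(H)$, $\Phi:=\Phi(H,\chi)$ and $\ell:=\ell_0+2$. We first orient and recolor $H$.

\begin{claim}\label{CLAIM:reduction}
The graph $H$ has a $k$-regular $(\ell,\gamma)$-linked orientation $D$, where $\gamma=\gamma(\ell_0,\gamma_0)>0$. It also has a coloring $\psi$ such that
\begin{enumerate}[label=(\roman*)]
\item each color of $\psi$ appears at most $k$ times in total and at most $\sqrt n$ times at each vertex;
\item every subgraph with at least $(1-\eps/3)n$ colors under $\psi$ has at least $\Phi-\eps n$ colors under $\chi$.
\end{enumerate}
\end{claim}
\begin{proof}
With high probability, a uniformly random orientation $D_0$ of $H$ is $(\ell_0,2^{-\ell_0-1}\gamma_0)$-linked and has $|d^+(v)-d^-(v)|\le n^{2/3}$ for all $v$. Fix such a $D_0$, and let $D$ be an Eulerian orientation of $H$ that agrees with $D_0$ on as many edges as possible. The arcs of $D_0$ that are reversed in $D$ form an acyclic digraph, since a directed cycle could be reversed back. At each vertex, the value of $d^+-d^-$ in this digraph is half of that in $D_0$. By Lemma~\ref{LEMMA:acyclic}, only $O(n^{11/6})$ arcs are reversed. Lemma~\ref{LEMMA:perturb} now shows that $D$ is linked as claimed.

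For each color $i$ of $\chi$, let $\min\{k,e_i(H)\}$ edges keep this color. Give each of the other $k(n-\Phi)$ edges an independent uniform color from a new palette of size $\lceil n-\Phi+\eps n/3\rceil$. In expectation, a new color appears at most $k/(1+\eps/3)$ times in total and at most $3/\eps$ times at a vertex. So (i) holds with high probability, and (ii) follows from the size of the palette.
\end{proof}

From now on, colors refer to $\psi$. Our task is to decompose $D$ into directed Hamilton cycles with at least $(1-\eps/3)n$ colors each. Let $B:=B(D)$, and choose constants
\[
1/n\ll1/g\ll\eta\ll\xi\ll\gamma_2\ll\beta\ll\sigma\ll\gamma_1\ll1/m\ll\eps,\gamma,1/\ell,
\]
where $m$ is an integer and $g$ is a prime.

Place each vertex of $V$ in one of the parts $V_0,V_1,\ldots,V_m$ and give it a \textbf{level} in $\mathbb Z_g$, all independently and uniformly. A \textbf{class} is the set of vertices with a given part and a given level. We fix an outcome with the following properties.
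\begin{itemize}
\item The set $V$ and every neighborhood in $B$ are split equally among the classes, up to $o(n)$.
\item The arcs of each color are split equally among the ordered pairs of classes, up to $o(n)$.
\item For every $i$, any two vertices on opposite sides of $B$ are joined by at least $\frac{\gamma}{2}\left(\frac{n}{m+1}\right)^{\ell-1}$ paths of length $\ell$ with all internal vertices in $V_i^\pm$.
\end{itemize}
For the second property, note that by Claim~\ref{CLAIM:reduction}(i) the squared effects of the vertices sum to $O(n^{3/2})$.

Put $T:=\binom m2$ and $\mu:=3/(m+1)$. Let $U_1,\ldots,U_T$ be the sets $V_0\cup V_i\cup V_j$ with $1\le i<j\le m$. For each $t\in[T]$, choose distinct vertices $a_t,b_t\notin U_t$ of the same level, named so that $b_ta_t$ is not an arc of $D$. Define
\[
W:=V_0^\pm\qquad\text{and}\qquad I_t:=U_t^\pm\cup\{b_t^+,a_t^-\}\quad\text{for }t\in[T].
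\]
Every edge of $B$ lies inside some $I_t$, and each of these sets contains $W$. Finally, put
\[
s:=\left\lfloor\frac{\mu k}{4T}\right\rfloor,\qquad s_1=\cdots=s_T:=s,\qquad s_0:=k-Ts,\qquad U_0=I_0:=\emptyset,
\]
and let $\Delta_t:=(1+\beta)s_t/g$ for $0\le t\le T$.

The decomposition will have $s_t$ cycles of type $t$. For $t\ge1$, such a cycle will consist of a nearly rainbow path from $a_t$ to $b_t$ with vertex set $V\setminus U_t$, followed by a path through $U_t$.

\begin{claim}\label{CLAIM:split}
The graph $B$ has edge-disjoint subgraphs $A_1,\ldots,A_T$, $O_0,\ldots,O_T$ and $R$ with the following properties, in which all paths have length $\ell$.
\begin{enumerate}[label=(\alph*)]
\item\label{it:Adeg} For $t\in[T]$, we have $A_t\subseteq B[I_t]$, and every vertex of $I_t$ has degree $(1-\sigma)s+o(n)$ in $A_t$.
\item\label{it:O} For $0\le t\le T$, we have $O_t\subseteq B-I_t$. Let $O_{t,h}$ consist of the arcs of $O_t$ along which the level increases by $h\in\mathbb Z_g$. In $O_{t,h}$, every vertex outside $I_t$ has degree $\Delta_t+o(n)$, and every color appears at most $\Delta_t+o(n)$ times.
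\item\label{it:R} For $0\le t\le T$, the degrees of $R-I_t$ differ by $o(n)$, and any two of its vertices on opposite sides are joined in it by at least $\gamma_2n^{\ell-1}$ paths.
\item\label{it:Alink} If $t\in[T]$ and $V_i\subseteq U_t$, then any two vertices of $I_t$ on opposite sides are joined by at least $\gamma_1n^{\ell-1}$ paths in $A_t$ with all internal vertices in $V_i^\pm$.
\item\label{it:K} There are edge-disjoint graphs $K_t\subseteq(A_t\cup A_T)[W]$, for $t\in[T-1]$, such that for all $x\in V_0^+$ and $y\in V_0^-$, at least $\gamma_1n^{\ell-1}$ paths from $x$ to $y$ in $K_t$ alternate between $A_t$ and $A_T$ starting with $A_t$, and at least $\gamma_1n^{\ell-1}$ do so starting with $A_T$.
\end{enumerate}
\end{claim}
\begin{proof}
Let $p:=s/(\mu k)$ and $p':=s/((1-\mu)k)$. Then $p'\le p$ and $1/(5T)\le p\le1/(4T)$. For an edge $e$ of $B$, put
\[
\pi(e):=1-p\,|\{t\in[T]\colon e\subseteq I_t\}|-p'\,|\{t\in[T]\colon e\cap I_t=\emptyset\}|\ \ge\ \frac34.
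\]
Assign each edge $e$ independently to at most one graph, as follows:
\begin{itemize}
\item to $A_t$ with probability $(1-\sigma)p$, for each $t\in[T]$ with $e\subseteq I_t$;
\item to $O_t$ with probability $(1+\beta)p'$, for each $t\in[T]$ with $e\cap I_t=\emptyset$;
\item to $O_0$ with probability $(1+\beta)\pi(e)$, and to $R$ with probability $\beta$.
\end{itemize}
Since $e$ lies inside some $I_t$, these probabilities sum to at most $1-\sigma p+2\beta\le1$. Also give each edge an independent uniform tag in $[T]$, and let $K_t$ consist of the edges of $(A_t\cup A_T)[W]$ with tag $t$.

For $t\ge1$, each vertex has $\mu k+o(n)$ neighbors in $I_t$ and $(1-\mu)k+o(n)$ outside, and both sets are split evenly among the levels. Since $p\mu k=p'(1-\mu)k=s$, the expected degrees are as stated in~\ref{it:Adeg}--\ref{it:R}.

Consider one color, and ignore its $O(\sqrt n)$ arcs at the vertices $a_t,b_t$. Averaged over the ordered pairs of parts, the probability that an arc enters $O_t$ is $(1+\beta)p'(1-\mu)^2\le(1+\beta)s/k$ for $t\ge1$. For $t=0$ it is
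\[
(1+\beta)\left(1-Tp\mu^2-Tp'(1-\mu)^2\right)=(1+\beta)s_0/k.
\]
The color has at most $k$ arcs, so its expected number of arcs in $O_{t,h}$ is at most $\Delta_t+o(n)$.

For the path counts, use the paths of $B$ through a single part. In~\ref{it:R} we take a part disjoint from $U_t$ and avoid $a_t,b_t$. Each such path lies in $R$ with probability $\beta^\ell$. Each path relevant to~\ref{it:Alink} or~\ref{it:K} receives the required assignments and tags with probability at least $(10T^2)^{-\ell}$. The claim follows by concentration.
\end{proof}

\begin{claim}\label{CLAIM:matchings}
There are $k$ edge-disjoint rainbow matchings in $B$, of which $s_t$ have type $t$ for each $0\le t\le T$, such that the following hold. Each matching of type $t$ lies in some $O_{t,h}$ with $h\ne0$ and misses at most $\sqrt\eta\,n$ vertices of $B-I_t$. Each vertex $v$ of $B$ is missed by at most $3\eta n$ matchings whose type $t$ satisfies $v\notin I_t$.
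\end{claim}
\begin{proof}
Fix $t$ and $h\ne0$. Replace each arc $xy$ of $O_{t,h}$ by the triple $\{x^+,y^-,\psi(xy)\}$. The resulting hypergraph has maximum degree $\Delta_t+o(n)$ and codegrees at most $\sqrt n$. By Theorem~\ref{THM:PS}, $O_{t,h}$ splits into $\lfloor(1+\eta)\Delta_t\rfloor$ rainbow matchings, some possibly empty. Each vertex of $B-I_t$ is missed by at most $2\eta\Delta_t$ of them. Hence at most $4\sqrt\eta\,\Delta_t$ of them miss more than $\sqrt\eta\,n$ such vertices.

Over all $h\neq0$, this leaves at least $(g-1)(1-4\sqrt\eta)\Delta_t\ge s_t$ suitable matchings, and we keep $s_t$ of them. The last assertion holds because $\sum_t2\eta g\Delta_t=2\eta(1+\beta)k\le3\eta n$.
\end{proof}

\begin{claim}\label{CLAIM:paths}
The digraph $R\cup O_0\cup\cdots\cup O_T$ contains $s_0$ directed Hamilton cycles of $D$ and, for each $t\in[T]$, $s$ directed paths from $a_t$ to $b_t$ with vertex set $V\setminus U_t$. These cycles and paths are all edge-disjoint, and each has at least $(1-\eps/3)n$ colors.
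\end{claim}
\begin{proof}
Let $M_1,\ldots,M_k$ be the matchings from Claim~\ref{CLAIM:matchings}. We process them in order, using independent random choices.

Suppose that $M_j$ has type $t$. View it as a digraph on $V\setminus U_t$, and add the auxiliary arc $b_ta_t$ if $t\ge1$. The result is a disjoint union of directed paths and cycles. All real arcs change the level by the same nonzero amount, and the auxiliary arc preserves it. So each cycle has at least $g$ real arcs. First delete a uniformly random real arc from each cycle. Then delete each remaining real arc independently with probability $\xi$. We obtain a partition of $V\setminus U_t$ into directed paths, some possibly single vertices. Let $Z_j$ be the set of vertices of $B-I_t$ not covered by the remaining real arcs. It consists of $x^+$ for each last vertex $x$ of a path and $y^-$ for each first vertex $y$.

For each vertex $v$ of $B$, we have $\mathbb P(v\in Z_j)\le\xi+1/g$ for all but at most $3\eta n$ indices $j$. Hence, with high probability,
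\begin{align}\label{equ:load}
\text{every vertex of $B$ lies in at most $2\xi n$ of the sets $Z_1,\ldots,Z_k$.}
\end{align}
At step $j$ we join the paths by a perfect matching of $R[Z_j]$ whose edges have not been used before. Condition on the earlier steps, and assume that they succeeded and that no vertex lies in more than $2\xi n$ of the earlier sets. In view of~\eqref{equ:load}, it suffices to show that step $j$ fails with probability $\exp(-n^{\Omega(1)})$.

Let $R'$ consist of the unused edges of $R-I_t$. By Claim~\ref{CLAIM:split}\ref{it:R} and~\ref{W2}, its degrees differ by at most $3\xi n$, and any two of its vertices on opposite sides are joined by at least $\gamma_2n^{\ell-1}/2$ paths of length $\ell$. Condition also on the first round of deletions, after which at most $2\sqrt\eta\,n$ vertices of $B-I_t$ are uncovered. Every other vertex enters $Z_j$ with probability $\xi$, and any $\ell-1$ vertices all enter with probability at least $\xi^{\ell-1}$. So the following hold except with probability $\exp(-n^{\Omega(1)})$.
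\begin{itemize}
\item The number $N$ of paths in the partition satisfies $\xi n/2\le N\le2\xi n$.
\item The degrees of $R'[Z_j]$ differ by at most $3\xi^2n+5\sqrt\eta\,n\le7\xi N$.
\item Any two vertices on opposite sides of $R'[Z_j]$ are joined in it by at least $\gamma_2(\xi n)^{\ell-1}/3$ paths of length $\ell$.
\end{itemize}
Form a digraph $Q$ on the $N$ paths, with an arc from $P$ to $P'\ne P$ if $R'$ has an arc from the last vertex of $P$ to the first vertex of $P'$. Then $B(Q)$ is $R'[Z_j]$ with a matching removed. Thus $Q$ is $(\ell,2^{-\ell-1}\gamma_2)$-linked and its degrees differ by at most $8\xi N$. As $\xi\ll\gamma_2$, Lemma~\ref{LEMMA:Hamilton} gives a directed Hamilton cycle of $Q$.

This joins the paths into one directed cycle on $V\setminus U_t$. If $t\ge1$, we delete the auxiliary arc from it. The resulting cycle or path keeps at least $n-|U_t|-N-1\ge(1-\eps/3)n$ arcs of the rainbow matching $M_j$.
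\end{proof}

Let $L\subseteq B$ consist of the edges not used in Claim~\ref{CLAIM:paths}. A cycle or path of type $t$ is a perfect matching of $B-I_t$. Therefore
\begin{align}\label{equ:L}
L\supseteq A_1\cup\cdots\cup A_T\qquad\text{and}\qquad d_L(v)=s\,|\{t\in[T]\colon v\in I_t\}|\quad\text{for all }v.
\end{align}

\begin{claim}\label{CLAIM:leftover}
The graph $L$ decomposes into graphs $L_1,\ldots,L_T$ such that $L_t$ is $s$-regular with vertex set $I_t$, and any two of its vertices on opposite sides are joined in it by at least $\gamma_1n^{\ell-1}/2$ paths of length $\ell$.
\end{claim}
\begin{proof}
Start with $L_t:=A_t$, and add each other edge $e$ of $L$ to some $L_t$ with $e\subseteq I_t$. By~\eqref{equ:L} and Claim~\ref{CLAIM:split}\ref{it:Adeg}, at most $\sigma n$ edges are added at each vertex, and $|d_{L_t}(v)-s|\le\sigma n$ for all $v\in I_t$.

We first correct the degrees outside $W$. If $v\notin W$ has an incorrect degree, then by~\eqref{equ:L} there are $t,t'$ with $v\in I_t\cap I_{t'}$ and $d_{L_t}(v)>s>d_{L_{t'}}(v)$. Move an edge $vu\in A_t$ with $u\in W$ from $L_t$ to $L_{t'}$, and repeat. Each $v$ needs at most $\sigma n$ moves, so there are at most $2\sigma n^2$ moves in total. By Claim~\ref{CLAIM:split}\ref{it:Alink} with $i=0$, there are always at least $\gamma_1n/2$ choices for $u$. We take one that has been used least often. Then no $u$ is used more than $4\sigma n/\gamma_1+1$ times. Consequently the moved edges form a graph of maximum degree at most $\sqrt\sigma\,n$, and afterwards $|d_{L_t}(u)-s|\le\sqrt\sigma\,n$ for all $u\in W$ and $t\in[T]$. No edge inside $W$ has moved.

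Next fix $t\in[T-1]$, and put $f(u):=s-d_{L_t}(u)$ for $u\in W$. The two sides of $I_t$ have equal size, so $f$ has the same sum $F$ on $V_0^+$ and on $V_0^-$. For $x\in V_0^+$ and $y\in V_0^-$, let
\[
c(x,y):=\frac{f(x)+f(y)}{|V_0|}-\frac{F}{|V_0|^2}.
\]
Then $\sum_yc(x,y)=f(x)$, $\sum_xc(x,y)=f(y)$ and $|c(x,y)|\le4(m+1)\sqrt\sigma$.

Give weight $1$ to the edges of $K_t\cap A_t$ and weight $0$ to those of $K_t\cap A_T$. For each pair $x,y$, let $\mathcal P_{xy}$ be the family of alternating paths from Claim~\ref{CLAIM:split}\ref{it:K} that start with $A_T$ if $c(x,y)\ge0$, and with $A_t$ otherwise. Along each path in $\mathcal P_{xy}$, add $|c(x,y)|/|\mathcal P_{xy}|$ to the weights of the $A_T$-edges and subtract it from the weights of the $A_t$-edges. By~\ref{W1}, each weight changes in total by at most $4\ell(m+1)\sqrt\sigma/\gamma_1\le1$, so all weights stay in $[0,1]$. Since $\ell$ is odd, the weighted degree of each $u\in W$ changes by exactly $f(u)$.

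The incidence matrix of a bipartite graph is totally unimodular. Hence $K_t$ has a subgraph whose degrees equal these weighted degrees. Redistribute the edges of $K_t$ by placing this subgraph in $L_t$ and the rest in $L_T$. Now $L_t$ is $s$-regular. The graphs $K_t$ are edge-disjoint, so we can do this for every $t\in[T-1]$. Then $L_T$ is $s$-regular by~\eqref{equ:L}.

Finally, apply Claim~\ref{CLAIM:split}\ref{it:Alink} with a part $V_i\subseteq U_t$ other than $V_0$. The paths it provides have no edge inside $W$. By~\ref{W2}, at most $\ell\sqrt\sigma\,n^{\ell-1}$ of those with given ends use a moved edge, and the others lie in $L_t$.
\end{proof}

For $t\in[T]$, regard $b_t^+$ and $a_t^-$ as the two copies of a new vertex $z_t$. Then $L_t$ is a digraph on $U_t\cup\{z_t\}$, and it has no loop because $b_ta_t$ is not an arc of $D$. It is $s$-regular and $(\ell,\gamma_1/2)$-linked. By Lemma~\ref{LEMMA:Hamilton}, it decomposes into $s$ directed Hamilton cycles. In $D$, these are directed paths from $b_t$ to $a_t$ whose set of internal vertices is $U_t$.

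Pair them arbitrarily with the $s$ paths from $a_t$ to $b_t$ given by Claim~\ref{CLAIM:paths}. Together with the $s_0$ cycles from that claim, the resulting cycles form a Hamilton decomposition of $D$. Each has at least $(1-\eps/3)n$ colors under $\psi$, and hence at least $\Phi-\eps n$ colors under $\chi$.
\end{proof}

\section{Proof of Theorem~\ref{THM:main}}\label{SEC:main}
A \textbf{fractional $r$-factor} of $G$ is a function $w\colon E(G)\to[0,1]$ whose values sum to $r$ at every vertex. We construct two fractional factors, one for the colors and one for linkedness, and then round a convex combination of them.

\begin{lemma}\label{LEMMA:spread}
Let $G$ be an $n$-vertex graph with $\delta:=\delta(G)\ge n/2$ that has a fractional $r$-factor, where $r>0$. Then $G$ has a fractional $r$-factor $w$ with
\[
\sum_{e\in E(G)}\min\left\{w(e),\frac rn\right\}\ge\frac{r\delta}{2}.
\]
\end{lemma}
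\begin{proof}
Put $\rho:=r/n<1$, $q:=\delta-r\ge0$ and $\varphi(z):=\min\{z/\rho,1\}$. Choose a fractional $r$-factor $w$ that maximizes $\sum_e\varphi(w(e))$. We must show that the maximum is at least $\delta n/2$. Define the \textbf{gain} of an edge $e$ to be $\varphi(w(e))-w(e)\ge0$. Since $\sum_ew(e)=rn/2$, we need a total gain of at least $qn/2$. So we may assume that $q>0$.

By linear programming duality, there is $u\colon V(G)\to\mathbb R$ such that, for every edge $xy$, the value $w(xy)$ maximizes $\varphi(z)-(u(x)+u(y))z$ over $z\in[0,1]$. Thus
\begin{align}\label{equ:dual}
\begin{cases}
w(xy)=1&\text{if }u(x)+u(y)<0,\\
w(xy)\ge\rho&\text{if }u(x)+u(y)=0,\\
w(xy)\le\rho&\text{if }u(x)+u(y)>0.
\end{cases}
\end{align}
Let $X$ and $Y$ be the sets on which $u$ attains its minimum and its maximum, respectively. A vertex of $X$ has degree greater than $r$, so it meets an edge of weight less than $1$. Hence $\min u+\max u\ge0$. A vertex of $Y$ has degree less than $n$, so it meets an edge of weight greater than $\rho$. Hence $\min u+\max u\le0$, and equality holds.

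If $u$ is constant, then $u=0$, all weights are at least $\rho$, and $\sum_e\varphi(w(e))=|E(G)|\ge\delta n/2$. We may therefore assume that $X$ and $Y$ are disjoint.

Let $x\in X$. By~\eqref{equ:dual}, its edges to $V(G)\setminus Y$ have weight $1$, and its edges to $Y$ have weight at least $\rho$. The total gain of the latter edges is therefore
\begin{align}\label{equ:gain}
\sum_{y\in N(x)\cap Y}(1-w(xy))=d_G(x)-r\ge q.
\end{align}
So the edges between $X$ and $Y$ have total gain at least $q|X|$, and we may assume that $|X|<n/2$.

Inequality~\eqref{equ:gain} also gives $(1-\rho)|Y|\ge q$. Furthermore, it shows that the total weight $w(x,Y)$ of the edges from $x$ to $Y$ is at most $|Y|-q$. Since also $w(x,Y)\le r$, we have
\[
\delta\,w(x,Y)=q\,w(x,Y)+r\,w(x,Y)\le qr+r(|Y|-q)=r|Y|.
\]
As $\delta\ge n/2$, this yields $w(x,Y)\le2\rho|Y|$. Hence the edges that meet $Y$ and avoid $X$ have total weight at least
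\[
\frac12\left(r|Y|-2\rho|X||Y|\right)=\rho|Y|\left(\frac n2-|X|\right).
\]
By~\eqref{equ:dual}, each of these edges has weight at most $\rho$, so its gain is $(1-\rho)/\rho$ times its weight. Their total gain is thus at least $(1-\rho)|Y|(n/2-|X|)\ge q(n/2-|X|)$. Adding the gain between $X$ and $Y$ gives $qn/2$.
\end{proof}

\begin{lemma}\label{LEMMA:linked-factor}
Let $G$ be an $n$-vertex graph with $\delta:=\delta(G)\ge(1/2+\alpha)n$ that has a fractional $r$-factor, where $r\ge n/4$ and $\alpha>0$. Then $G$ has a fractional $r$-factor in which the edges of weight at least $\alpha/8$ form a $(5,\alpha^4)$-linked spanning subgraph.
\end{lemma}
\begin{proof}
Choose a fractional $r$-factor $w$ that minimizes $\sum_ew(e)^2$. Let $\theta(z)$ be the point of $[0,1]$ nearest to $z$. By the Karush--Kuhn--Tucker conditions, there is $u\colon V(G)\to\mathbb R$ with $w(xy)=\theta(u(x)+u(y))$ for every edge $xy$.

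Let $y_0$ minimize $u$, and put $p(x):=\theta(u(x)+u(y_0))$. Every edge at $x$ has weight at least $p(x)$, so $p(x)\le r/\delta$. Let $A:=\{x\colon p(x)\ge\alpha/8\}$. Summing the weights at $y_0$, we get
\[
r=\sum_{x\in N(y_0)}p(x)\le\frac{\alpha n}{8}+\frac r\delta|A|.
\]
Since $\delta/r\le4$, it follows that $|A|\ge\delta-\alpha n/2\ge n/2$. So every vertex has at least $\alpha n$ neighbors in $A$.

Given vertices $x,y$, choose $v_1\in N(x)\cap A$, $v_2\in N(v_1)\cap A$, $v_4\in N(y)\cap A$ and $v_3\in N(v_2)\cap N(v_4)$. There are at least $\alpha n$ options at each step. Every edge of the walk $xv_1v_2v_3v_4y$ meets $A$, and hence has weight at least $\alpha/8$.
\end{proof}

The next lemma lets us round without lowering the degree.

\begin{lemma}\label{LEMMA:round}
Suppose that an $n$-vertex graph $G$ has an $r$-factor. Let $H_0$ be a spanning subgraph of $G$ with $|d_{H_0}(v)-r|\le n^{2/3}$ for all $v$. Then some $r$-factor of $G$ differs from $H_0$ in $O(n^{11/6})$ edges.
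\end{lemma}
\begin{proof}
Let $H$ be an $r$-factor that differs from $H_0$ in as few edges as possible. Call the edges of $H\setminus H_0$ red and those of $H_0\setminus H$ blue. No cycle alternates between red and blue, since switching along it would bring $H$ closer to $H_0$.

By taking a random partition, we find $V(G)=X\sqcup Y$ such that at every vertex the number of crossing red edges is within $n^{2/3}$ of half the red degree, and likewise for blue. Direct the crossing red edges from $X$ to $Y$ and the crossing blue edges from $Y$ to $X$. The resulting digraph is acyclic and has $|d^+(v)-d^-(v)|\le3n^{2/3}$ for all $v$. By Lemma~\ref{LEMMA:acyclic}, it has $O(n^{11/6})$ arcs. The number of red and blue edges is at most twice this, plus $n^{5/3}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:main}]
We may assume that $\eps<1$. Let $\chi$ be the given coloring, and put $\delta:=\delta(G)$ and $r=2k:=\reg(G)$. By~\eqref{equ:reg}, $r\ge n/4$. Let $w_1$ and $w_2$ be the fractional $r$-factors given by Lemmas~\ref{LEMMA:spread} and~\ref{LEMMA:linked-factor}, and let
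\[
w:=(1-\eps/3)\,w_1+(\eps/3)\,w_2.
\]
Choose independent uniform numbers $z_e\in[0,1]$ for $e\in E(G)$, and define spanning subgraphs $H_1\subseteq H_0$ by
\[
H_0:=\{e\colon z_e\le w(e)\}\qquad\text{and}\qquad H_1:=\left\{e\colon z_e\le\min\{w(e),r/n\}\right\}.
\]
The expected number of edges of $H_1$ is at least $(1-\eps/3)k\delta$. Each color has at most $n/2$ edges in $G$, so its expected number of edges in $H_1$ is at most $k$. Put $\gamma:=\frac12\alpha^4(\eps\alpha/24)^5$. We can fix an outcome in which
\begin{itemize}
\item $H_0$ is $(5,\gamma)$-linked and all its degrees are within $n^{2/3}$ of $r$;
\item $|E(H_1)|\ge(1-\eps/3)k\delta-o(n^2)$, and $e_i(H_1)\le k+n^{2/3}$ for every color $i$.
\end{itemize}

By Lemma~\ref{LEMMA:round}, $G$ has an $r$-factor $H$ that differs from $H_0$ in $o(n^2)$ edges. By Lemma~\ref{LEMMA:perturb}, $H$ is $(7,\gamma^3/2)$-linked. Moreover,
\[
k\,\Phi(H,\chi)\ge\sum_i\min\{k,e_i(H_1)\}-o(n^2)\ge\frac{k}{k+n^{2/3}}\,|E(H_1)|-o(n^2)\ge\left(1-\frac\eps3\right)k\delta-o(n^2).
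\]
Hence $\Phi(H,\chi)\ge\delta-\eps n/2$. Theorem~\ref{THM:decomposition}, applied with $\eps/2$, decomposes $H$ into $k=\reg(G)/2$ Hamilton cycles with at least $\delta-\eps n$ colors each.
\end{proof}

\section{Concluding remarks}\label{SEC:remark}
$\bullet$ Theorem~\ref{THM:decomposition} applies to all dense even-regular robust expanders. Indeed, suppose that $H$, viewed as a symmetric digraph, is a robust $(\nu,\tau)$-outexpander with minimum degree at least $(\tau+\nu)n$. Let $S_1:=N(x)$, and let $S_{i+1}$ be the set of vertices with at least $\nu n$ neighbors in $S_i$. The sizes grow by at least $\nu n$ until they reach $(1-\tau)n$, and all later sets equal $V(H)$. So $H$ is $(\ell,\nu^{\ell-1})$-linked for every odd $\ell\ge1/\nu+2$. The coloring need not be proper either: the proof only uses that each color appears at most $\sqrt n$ times at each vertex.

\medskip
\noindent$\bullet$ Lemma~\ref{LEMMA:spread} holds down to $\delta(G)=n/2$. At this threshold, however, $G$ may be bipartite or nearly disconnected, and then it has no linked factor. Our proof also gives no explicit bound on the $o(n)$ term.

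\begin{problem}
Does every properly colored $n$-vertex graph $G$ with $\delta(G)\ge n/2$ contain $\reg(G)/2$ edge-disjoint Hamilton cycles with at least $\delta(G)-O(\sqrt n)$ colors each?
\end{problem}

\end{document}
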